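\documentclass[11pt, letterpaper, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oo}{[\![}
\newcommand{\cc}{]\!]}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\ins}{\mathsf{i}}

\begin{document}

\title[Observables of higher Dirac structures]{A short proof that the observables of a higher Dirac structure form an $L_\infty$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Zambon, the Hamiltonian forms of an isotropic, involutive subbundle of $TM\oplus\wedge^pT^*M$ extend to a Lie $p$-algebra. We give a short proof, in which each homotopy Jacobi identity is the contraction of the previous one with a single vector field, the first one being $d^2=0$.

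Working with one vector at a time also gives short proofs of his two structure theorems: the description of regular higher Dirac structures by a foliation and a form, and the equivalence with Multi-Dirac structures. The latter is obtained with no regularity assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Hamiltonian mechanics the Jacobi identity expresses an invariance property: Hamiltonian vector fields preserve the Poisson bracket. The same is true for the Hamiltonian functions of a Dirac structure \cite{Cou}. In multisymplectic geometry the observables are differential forms, and their bracket satisfies the Jacobi identity only up to an exact term. Baez, Hoffnung and Rogers \cite{BHR} and Rogers \cite{Rog} showed that this defect is governed by an $L_\infty$-algebra. Zambon \cite{Z} introduced higher Dirac structures, which contain Dirac and multisymplectic structures as special cases, and constructed an $L_\infty$-algebra of observables for them.

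The purpose of this note is to show that the homotopy Jacobi identities of that algebra are again an invariance property, and that this makes their proof very short. Our main result is a new proof of
\begin{itemize}
\item Thm.~\ref{main} (\cite[Thm.~6.7]{Z}): the observables of any isotropic, involutive subbundle of $TM\oplus\wedge^pT^*M$ form a Lie $p$-algebra.
\end{itemize}
Let $J_k$ be the expression that has to vanish in the $k$-th identity. We show in one line that invariance and Cartan's formula give
\[
J_{k+1}(\alpha,\beta_1,\dots,\beta_k)=\iota_{X_\alpha}J_k(\beta_1,\dots,\beta_k),
\]
where the sequence starts with $J_1=-d^2=0$. The proof occupies \S\ref{review}--\S\ref{obs}, and uses nothing from \S\ref{normal}--\S\ref{multi}.

Let us compare with earlier proofs. The one in \cite{Z}, modelled on \cite[Lemma 3.7]{Rog}, first computes the Jacobiator, and then establishes by induction a formula with three families of terms \cite[Lemmas 6.4 and 6.8]{Z}. For closed forms, the identities are written by means of the Chevalley--Eilenberg operator in \cite{RW,MR}, and we adopt that formulation. Closest to our argument is a lemma of Fr\'egier, Laurent-Gengoux and Zambon \cite[\S 4]{FLZ}, which gives the corresponding identity for an equivariant family of forms parametrized by a Lie algebra. It is proven by splitting a double sum and matching the pieces with the extended Cartan formula of Madsen and Swann \cite[Lemma 3.4]{MS}, which computes $d\iota_{X_k}\cdots\iota_{X_1}$ and needs a proof of its own. We need neither that formula nor a separate computation of the Jacobiator. The device of proving an identity between cochains by inserting one argument is classical, see \cite{Car}.

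\medskip

We also treat the two main geometric results of \cite{Z}, again handling one vector at a time:
\begin{itemize}
\item Thm.~\ref{integ} (\cite[Thm.~3.12]{Z}): the description of regular higher Dirac structures by a foliation and a form. The linear algebra of \cite[App.~A]{Z} is replaced by a Gram--Schmidt recursion.
\item Thm.~\ref{equiv} (\cite[Thm.~4.5]{Z}): the equivalence of higher Dirac and Multi-Dirac structures. It follows from a Leibniz rule, and we prove it without regularity, as was expected in \cite[\S 1]{Z}.
\end{itemize}
No result of \cite{Z} is used. We do not discuss the $L_\infty$-algebras attached to Courant algebroids in \cite[\S 7--\S 8]{Z}.

\section{Subbundles of higher split Courant algebroids}\label{defs}

Fix a manifold $M$ and an integer $p\ge1$. The bundle $E^p:=TM\oplus\wedge^pT^*M$ carries the pairing and the Dorfman bracket
\[
\langle X+\xi,Y+\zeta\rangle=\iota_X\zeta+\iota_Y\xi,\qquad
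\oo X+\xi,Y+\zeta\cc=[X,Y]+\cL_X\zeta-\iota_Yd\xi .
\]
Subbundles have constant rank, and forms of negative degree are zero.

\begin{defi}
A subbundle $L\subset E^p$ is \emph{isotropic} if $L\subset L^\perp$, \emph{Lagrangian} if $L=L^\perp$, \emph{involutive} if $\Gamma(L)$ is closed under the bracket, and \emph{regular} if $pr_{TM}(L)$ has constant rank. A \emph{Dirac structure of order $p$}, or \emph{higher Dirac structure}, is an involutive Lagrangian subbundle.
\end{defi}

Any $\omega\in\Omega^{p+1}(M)$ acts on $E^p$ by $e^\omega(X+\xi):=X+\xi+\iota_X\omega$, preserving the pairing. Since $\cL_X\iota_Y\omega-\iota_Yd\iota_X\omega=\iota_{[X,Y]}\omega+\iota_Y\iota_Xd\omega$, we have
\begin{equation}\label{gauge}
\oo e^\omega(X+\xi),e^\omega(Y+\zeta)\cc=e^\omega\oo X+\xi,Y+\zeta\cc+\iota_Y\iota_Xd\omega .
\end{equation}

\section{Regular higher Dirac structures}\label{normal}

In this section we bring Lagrangian subbundles to a normal form, and read off their involutivity. For a subspace $S$ of a vector space $T$ and $q\ge1$, the space $\wedge^qS^\circ$ consists of the $q$-forms annihilated by all $\iota_X$ with $X\in S$.

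\begin{prop}\label{linalg}
Let $T$ be a finite-dimensional vector space. A subspace $L\subset T\oplus\wedge^pT^*$ is Lagrangian if and only if
\begin{equation}\label{nf}
L=e^\omega(S\oplus\wedge^pS^\circ)
\end{equation}
for some $\omega\in\wedge^{p+1}T^*$ and some subspace $S\subset T$ whose codimension is $0$ or at least $p$. Here $S=pr_T(L)$, and $\omega$ is determined exactly up to forms vanishing on $\wedge^2S\otimes\wedge^{p-1}T$.

For a regular Lagrangian subbundle $L\subset E^p$, there is a smooth $\omega\in\Omega^{p+1}(M)$ such that \eqref{nf} holds at all points.
\end{prop}

This contains \cite[Prop.~3.8, Cor.~3.9]{Z}. We prove it in Appendix \ref{app}.

\begin{thm}\label{integ}
Let $L\subset E^p$ be a regular Lagrangian subbundle, written as in \eqref{nf} with $\omega\in\Omega^{p+1}(M)$. Then $L$ is involutive if and only if $S$ is involutive and $d\omega$ vanishes on $\wedge^3S\otimes\wedge^{p-1}TM$.
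\end{thm}

\begin{proof}
If $L$ is involutive then so is its projection $S$, hence we may assume that $S$ is involutive. For $X\in\Gamma(S)$ the operator $\cL_X$ then preserves $\Gamma(\wedge^pS^\circ)$, because $\iota_Z\cL_X=\cL_X\iota_Z-\iota_{[X,Z]}$. On sections of $S\oplus\wedge^pS^\circ$ the bracket equals $[X,Y]+\cL_X\zeta-\cL_Y\xi$, so this subbundle is involutive. By \eqref{gauge}, $L$ is therefore involutive exactly when $\iota_Y\iota_Xd\omega\in\wedge^pS^\circ$ for all $X,Y\in S$.
\end{proof}

\section{Equivalence with Multi-Dirac structures, without regularity}\label{multi}

In this section we show that all higher Dirac structures come from Multi-Dirac structures \cite{VYM}. A reader interested only in Thm.~\ref{main} can go on to \S\ref{review}.

We follow the conventions of \cite{VYL}. For multivector fields $Y,\bar Y$ of degrees $r,s$ we set $\iota_{Y\wedge\bar Y}=\iota_{\bar Y}\iota_Y$ and $\cL_Y=d\iota_Y-(-1)^r\iota_Yd$. For a vector field $Z$, the Schouten bracket satisfies
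\begin{equation}\label{schouten}
\begin{split}
[Y,\bar Y\wedge Z]&=[Y,\bar Y]\wedge Z+(-1)^{(r-1)s}\bar Y\wedge[Y,Z],\\
(-1)^{r-1}\cL_Y\iota_Z&=\iota_Z\cL_Y+\iota_{[Y,Z]} .
\end{split}
\end{equation}
For $1\le r\le p$ let $P_r:=\wedge^rTM\oplus\wedge^{p+1-r}T^*M$. For sections $a=(Y,\eta)$ of $P_r$ and $b=(\bar Y,\bar\eta)$ of $P_s$, with $r+s\le p+1$, one defines
\begin{align*}
\lla a,b\rra&:=\tfrac12\big(\iota_{\bar Y}\eta-(-1)^{rs}\iota_Y\bar\eta\big),\\
\oo a,b\cc_{r,s}&:=\Big([Y,\bar Y],\ (-1)^{(r-1)s}\cL_Y\bar\eta+(-1)^s\cL_{\bar Y}\eta-\tfrac{(-1)^s}{2}\,d\big(\iota_{\bar Y}\eta+(-1)^{rs}\iota_Y\bar\eta\big)\Big).
\end{align*}
This bracket is graded skew-symmetric. When $\lla a,b\rra=0$ it becomes
\begin{equation}\label{mdorf}
\oo a,b\cc_{r,s}=\big([Y,\bar Y],\ (-1)^{(r-1)s}\cL_Y\bar\eta-\iota_{\bar Y}d\eta\big),
\end{equation}
which for $r=s=1$ is the Dorfman bracket.

\begin{defi}
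An \emph{almost Multi-Dirac structure of degree $p$} is a sequence of subbundles $D_r\subset P_r$, $1\le r\le p$, such that $D_r$ is the orthogonal of $D_s$ in $P_r$ whenever $r+s\le p+1$. It is a \emph{Multi-Dirac structure} if, in the same range,\footnote{In \cite[\S 4]{Z} the range is printed as $r+s\le p$, which is empty for $p=1$. For $p\ge2$ our proof applies to either range. The bracket is also printed there with different signs. We use those of \cite{VYL}, for which $r=s=1$ gives the Courant bracket, as the proof in \cite{Z} requires.}
\begin{equation}\label{invol}
\oo\Gamma(D_r),\Gamma(D_s)\cc_{r,s}\subset\Gamma(D_{r+s-1}).
\end{equation}
It is \emph{regular} if $D_1$ is.
\end{defi}

Multivectors act on the right by $(Y,\eta)\cdot Z:=(Y\wedge Z,\iota_Z\eta)$, and this action is associative.

\begin{lemma}\label{generate}
Let $L\subset E^p$ be a Lagrangian subbundle, and let $D_r\subset P_r$ be the fibrewise span of $L\cdot\wedge^{r-1}TM$. Then $(D_1,\dots,D_p)$ is an almost Multi-Dirac structure.
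\end{lemma}

\begin{proof}
Fix a point, with tangent space $T$ of dimension $m$. The maps $(Y,\eta)\mapsto(Y,\eta+\iota_Y\omega)$ preserve the pairing and commute with the action. By Prop.~\ref{linalg} we may thus assume $L=S\oplus\wedge^pS^\circ$, where $c:=\operatorname{codim}S$ is $0$ or at least $p$. Then
\[
D_r=(S\wedge\wedge^{r-1}T)\oplus\wedge^{p+1-r}S^\circ .
\]
Let $r+s\le p+1$. A $(p+1-r)$-form is annihilated by $S\wedge\wedge^{s-1}T$ exactly when it is annihilated by $S$, since its degree is at least $s$. If $c\ge p$, an $r$-vector annihilates $\wedge^{p+1-s}S^\circ$ exactly when its image in $\wedge^r(T/S)$ is zero, since $r\le p+1-s\le c$. If $c=0$, both of these conditions on the $r$-vector are empty. Hence $D_r$ is the orthogonal of $D_s$.

As $D_r$ is the image of a bundle map $L\otimes\wedge^{r-1}TM\to P_r$, it remains to see that
\[
\dim D_r=\binom mr-\binom cr+\binom c{p+1-r}
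\]
does not depend on the point. We may assume $p\ge2$. Since $L=D_1$ has constant rank, $\binom cp-c$ is constant along $M$. As a function of $c$, this number vanishes at $c=0$ and $c=p+1$, and it increases strictly for $c\ge p$, the increment being $\binom c{p-1}-1$. So either $c$ is constant along $M$, or it takes only the values $0$ and $p+1$. Both of these values give $\dim D_r=\binom mr$.
\end{proof}

\begin{thm}\label{equiv}
The map $(D_1,\dots,D_p)\mapsto D_1$ is a bijection from the Multi-Dirac structures of degree $p$ onto the Dirac structures of order $p$. In particular it restricts to a bijection between the regular ones.
\end{thm}

\begin{proof}
The case $r=s=1$ of the definition says that $D_1$ is a Dirac structure of order $p$. It determines the other $D_r$, which are its orthogonals.

Conversely, let $L$ be a Dirac structure of order $p$, and define $D_r$ as in Lemma \ref{generate}. Let $a=(Y,\eta)\in\Gamma(D_r)$ and $b\in\Gamma(D_s)$ with $r+s\le p$, and let $Z$ be a vector field. Substituting \eqref{schouten} into \eqref{mdorf} gives
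\begin{equation}\label{leibniz}
\oo a,b\cdot Z\cc_{r,s+1}=\oo a,b\cc_{r,s}\cdot Z+(-1)^{(r-1)s}\,b\cdot[Y,Z].
\end{equation}
Locally every section of $D_{s+1}$ is a finite sum of sections $b\cdot Z$. Hence \eqref{invol} for $(r,s)$ implies \eqref{invol} for $(r,s+1)$. It holds for $(1,1)$ and is symmetric in $r$ and $s$, so it holds whenever $r+s\le p+1$.
\end{proof}

\begin{remark}
Eq.~\eqref{leibniz} is a variant of the Leibniz identity of the Gerstenhaber algebra in \cite{VYL}, with one factor not required to be a section of $\bigoplus_r D_r$. De Le\'on and Izquierdo-L\'opez \cite{dLIL} state the correspondence under the hypothesis that the orthogonals of $L$ are subbundles, and extend it to graded Dirac structures. By Lemma \ref{generate}, this hypothesis always holds for Lagrangian $L$.
\end{remark}

\section{Review: $L_\infty$-algebras and Cartan's formula for cochains}\label{review}

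We use the signs of \cite{LM}. An \emph{$L_\infty$-algebra} is a graded vector space with graded skew-symmetric $k$-linear brackets $l_k$ of degree $2-k$, for $k\ge1$, such that for all $n\ge1$
\begin{equation}\label{linfty}
\sum_{i+j=n+1}\ \sum_{\sigma\in Sh(i,n-i)}\chi(\sigma)(-1)^{i(j-1)}\,l_j\big(l_i(v_{\sigma(1)},\dots,v_{\sigma(i)}),v_{\sigma(i+1)},\dots,v_{\sigma(n)}\big)=0 .
\end{equation}
Here $\sigma$ runs over the unshuffles, and $\chi(\sigma)$ is the sign of $\sigma$ times the Koszul sign. A \emph{Lie $p$-algebra} is an $L_\infty$-algebra concentrated in degrees $-p+1,\dots,0$.

Let $\g$ be a vector space with a skew-symmetric bilinear bracket $\{\cdot,\cdot\}$. We do not assume the Jacobi identity. For $\alpha\in\g$ and an alternating $k$-linear map $f$ on $\g$, with values in any vector space, put
\begin{align*}
(\ins_\alpha f)(\beta_2,\dots,\beta_k)&:=f(\alpha,\beta_2,\dots,\beta_k),\\
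(\alpha\cdot f)(\beta_1,\dots,\beta_k)&:=\textstyle\sum_j f(\beta_1,\dots,\{\alpha,\beta_j\},\dots,\beta_k),\\
(\delta f)(\beta_0,\dots,\beta_k)&:=\textstyle\sum_{i<j}(-1)^{i+j}f(\{\beta_i,\beta_j\},\beta_0,\dots,\widehat{\beta_i},\dots,\widehat{\beta_j},\dots,\beta_k).
\end{align*}
In particular $\delta f=0$ when $k=0$. For $k\ge1$ we have Cartan's formula
\begin{equation}\label{cartan}
-\ins_\alpha\delta f=\alpha\cdot f+\delta\,\ins_\alpha f .
\end{equation}
Indeed, take $\beta_0=\alpha$ in the definition of $\delta f$. The terms with $i=0$ add up to $-\alpha\cdot f$, as we see by moving the bracket past $j-1$ entries. The other terms add up to $-\delta\,\ins_\alpha f$, as we see by exchanging the first two entries.

\section{The $L_\infty$-algebra of observables}\label{obs}

In this section $L\subset E^p$ is an isotropic, involutive subbundle. It need not be Lagrangian or regular.

\begin{defi}
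A form $\alpha\in\Omega^{p-1}(M)$ is \emph{Hamiltonian} if $X_\alpha+d\alpha\in\Gamma(L)$ for some vector field $X_\alpha$, called a \emph{Hamiltonian vector field} of $\alpha$. We write $\g:=\Omega^{p-1}_{ham}(M,L)$ for the vector space of such forms. It contains all closed $(p-1)$-forms. For $k\ge1$ and $\alpha_i\in\g$ we set
\[
\lambda_k(\alpha_1,\dots,\alpha_k):=(-1)^k\,\iota_{X_{\alpha_1}}\cdots\iota_{X_{\alpha_{k-1}}}d\alpha_k\ \in\ \Omega^{p+1-k}(M),
\]
and $\{\alpha,\beta\}:=\lambda_2(\alpha,\beta)=\iota_{X_\alpha}d\beta$.
\end{defi}

The operators $d$, $\iota_X$, $\cL_X$ act on form-valued maps through their values, so they commute with $\ins_\alpha$ and $\delta$. By definition,
\begin{equation}\label{rec}
\ins_\alpha\lambda_{k+1}=-\iota_{X_\alpha}\lambda_k\qquad(k\ge1).
\end{equation}

\begin{lemma}\label{props}
a) The map $\lambda_k$ is multilinear, alternating and independent of the choice of Hamiltonian vector fields. It vanishes if one of its entries is closed.

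b) The bracket $\{\cdot,\cdot\}$ takes values in $\g$, and for all $\alpha\in\g$
\begin{equation}\label{inv}
\cL_{X_\alpha}\lambda_k=\alpha\cdot\lambda_k .
\end{equation}
\end{lemma}

\begin{proof}
a) The defining expression is alternating in the first $k-1$ pairs $(X_{\alpha_i},\alpha_i)$. It is alternating in the last two by isotropy, which reads $\iota_{X_\alpha}d\beta=-\iota_{X_\beta}d\alpha$. So it is alternating in all of them. It depends on the last pair only through $d\alpha_k$, and linearly, hence the same is true for every pair.

b) By involutivity, $\oo X_\alpha+d\alpha,X_\beta+d\beta\cc=[X_\alpha,X_\beta]+d\{\alpha,\beta\}$ is a section of $L$. Thus $\{\alpha,\beta\}$ is Hamiltonian, and
\[
[\cL_{X_\alpha},\iota_{X_\beta}]=\iota_{X_{\{\alpha,\beta\}}},\qquad \cL_{X_\alpha}d\beta=d\{\alpha,\beta\}.
\]
Moving $\cL_{X_\alpha}$ through the factors of $\lambda_k$ gives \eqref{inv}.
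\end{proof}

\begin{thm}\label{main}
Let $p\ge1$ and let $L\subset E^p$ be an isotropic, involutive subbundle. The complex
\[
C^\infty(M)\overset{d}{\to}\cdots\overset{d}{\to}\Omega^{p-2}(M)\overset{d}{\to}\Omega^{p-1}_{ham}(M,L),
\]
placed in degrees $-p+1,\dots,0$, is a Lie $p$-algebra with the following brackets. The bracket $l_1$ is $d$ in negative degrees and zero in degree $0$. For $k\ge2$, the bracket $l_k$ vanishes unless all its entries have degree $0$, in which case
\[
l_k(\alpha_1,\dots,\alpha_k)=\epsilon(k)\,\iota_{X_{\alpha_k}}\cdots\iota_{X_{\alpha_3}}\{\alpha_1,\alpha_2\},\qquad\epsilon(k):=-(-1)^{k(k+1)/2}.
\]
In particular $l_k=0$ for $k>p+1$.
\end{thm}

\begin{proof}
Moving the last entry to the front in $\lambda_k$ and using \eqref{rec}, we get $\lambda_k(\alpha_1,\dots,\alpha_k)=(-1)^k\iota_{X_{\alpha_k}}\lambda_{k-1}(\alpha_1,\dots,\alpha_{k-1})$. Since $\epsilon(2)=1$ and $\epsilon(k)=(-1)^k\epsilon(k-1)$, it follows that $l_k=\lambda_k$ on $\g$ for all $k\ge2$. So the brackets are well defined and skew-symmetric by Lemma \ref{props}, and $l_k$ has degree $2-k$.

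For $n=1$, relation \eqref{linfty} is $d^2=0$. Let $n\ge2$. A term with $j\ge2$ vanishes unless $i=2$, because otherwise the inner bracket is exact or of negative degree. For $n=2$ this leaves only $l_1l_2$, which is zero since $l_2$ takes values in degree $0$. For $n\ge3$ it leaves the terms with $(i,j)=(n,1)$ and $(i,j)=(2,n-1)$. They vanish unless all entries lie in $\g$. In that case they add up to $d\lambda_n-\delta\lambda_{n-1}$, because the unshuffle bringing the entries $a<b$ to the front has sign $-(-1)^{a+b}$. This is zero by Lemma \ref{key} below.
\end{proof}

\begin{lemma}\label{key}
Put $\lambda_0:=0$. Then $J_k:=d\lambda_k-\delta\lambda_{k-1}$ vanishes for all $k\ge1$.
\end{lemma}

\begin{proof}
We have $J_1=-d^2=0$. Let $k\ge1$, $\alpha\in\g$ and $X:=X_\alpha$. By \eqref{rec}, \eqref{cartan} and \eqref{inv},
\[
\ins_\alpha J_{k+1}
=-d\iota_X\lambda_k+\cL_X\lambda_k+\delta\,\ins_\alpha\lambda_k
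=\iota_Xd\lambda_k-\iota_X\delta\lambda_{k-1}
=\iota_XJ_k .
\]
(For $k=1$, both $\delta\,\ins_\alpha\lambda_1$ and $\delta\lambda_0$ are zero.) As $\alpha$ is arbitrary, $J_k=0$ implies $J_{k+1}=0$.
\end{proof}

\begin{remark}
The Jacobiator formula of \cite[Lemma 6.4]{Z},
\[
\{\alpha,\{\beta,\gamma\}\}+\{\beta,\{\gamma,\alpha\}\}+\{\gamma,\{\alpha,\beta\}\}=-d\,\iota_{X_\alpha}\{\beta,\gamma\},
\]
is the case $J_3=0$. It is an input of the proof given there, whereas here it is a consequence. Notice also that $\Gamma(L)$ could be replaced throughout this section by any isotropic real subspace of $\Gamma(E^p)$ which is closed under the Dorfman bracket.
\end{remark}

\appendix

\section{The proof of Proposition \ref{linalg}}\label{app}

The first step is an extension property. Compare \cite[Lemma A.2]{Z}, where the extension is a weighted skew-symmetrization, and \cite[\S 3.2]{BMR}, where Lagrangian subspaces are characterized by prescribing components along a complement.

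\begin{lemma}\label{ext}
Let $L\subset T\oplus\wedge^pT^*$ be isotropic and $S:=pr_T(L)$. There is $\omega\in\wedge^{p+1}T^*$ such that $X+\iota_X\omega\in L$ for all $X\in S$.
\end{lemma}

\begin{proof}
Choose $X_j+\eta_j\in L$ such that $X_1,\dots,X_k$ is a basis of $S$, and $\theta^j\in T^*$ with $\theta^j(X_i)=\delta_{ij}$. Define
\[
\omega_0:=0,\qquad\omega_j:=\omega_{j-1}+\theta^j\wedge\rho_j,\qquad\text{where }\rho_j:=\eta_j-\iota_{X_j}\omega_{j-1}.
\]
We claim that $\iota_{X_i}\omega_j=\eta_i$ for $i\le j$. Assume this for $j-1$. By isotropy, $\iota_{X_j}\rho_j=\iota_{X_j}\eta_j=0$, and $\iota_{X_i}\rho_j=\iota_{X_i}\eta_j+\iota_{X_j}\eta_i=0$ for $i<j$. So $\iota_{X_i}\omega_j=\iota_{X_i}\omega_{j-1}+\delta_{ij}\rho_j=\eta_i$ for $i\le j$, as claimed. Take $\omega:=\omega_k$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{linalg}]
By Lemma \ref{ext}, every isotropic subspace has the form $e^\omega(S\oplus A)$ with $A\subset\wedge^pT^*$. The orthogonal of any subspace of this form is $e^\omega(A^\circ\oplus\wedge^pS^\circ)$, where $A^\circ:=\{X\in T:\iota_XA=0\}$. So it is Lagrangian exactly when $A=\wedge^pS^\circ$ and $A^\circ=S$. Now $(\wedge^pS^\circ)^\circ$ equals $S$ if $\operatorname{codim}S\ge p$, and equals $T$ otherwise. This proves the first assertion. Two forms $\omega,\omega'$ give the same subspace \eqref{nf} exactly when $\iota_X(\omega-\omega')\in\wedge^pS^\circ$ for all $X\in S$, which is the second assertion.

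If $L$ is a regular Lagrangian subbundle, then near any point the $X_j+\eta_j$ and the $\theta^j$ can be chosen smooth, and the recursion gives a smooth $\omega$. The condition on $\omega$ in Lemma \ref{ext} is preserved by convex combinations, so a partition of unity gives a global form.
\end{proof}

\end{document}
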